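\documentclass[aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\zz}{\hat{\bf z}}
\newcommand{\xx}{{\bf x}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\uu}{{\bf u}}
\newcommand{\UU}{{\bf U}}
\newcommand{\VV}{{\bf V}}
\newcommand{\YY}{{\bf Y}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\cv}{{\bf c}}
\newcommand{\av}{{\bf a}}
\newcommand{\np}{\nabla_\perp}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Hamiltonian derivation of the Charney-Hasegawa-Mima equation\\ from the two-species Vlasov-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Charney-Hasegawa-Mima equation and its modified version for zonal flows are derived from the collisionless kinetic equations for ions and electrons. Neither an adiabatic law nor quasi-neutrality is imposed on the dynamics. The Poisson bracket follows from the kinetic one by an exact reduction, and the Hamiltonian is a constrained minimum of the free energy. For prepared data, kinetic solutions are proved to follow the reduced dynamics on any fixed interval of drift time, with an explicit error bound. The slope of the field lines decides which of the two equations is obtained.
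\end{abstract}
\maketitle

\section{Introduction}

Reduced models of collisionless plasmas descend from kinetic equations that are Hamiltonian with respect to noncanonical Poisson brackets~\cite{morr80,mars82,morr98}. A complete derivation of such a model has two tasks. It should produce the bracket and the Hamiltonian from those of the parent system, and it should show that solutions of the parent system stay close to those of the model. Here we carry out both tasks for the Charney-Hasegawa-Mima (CHM) equation~\cite{char71,hase77}.

The Hamiltonian structure of this equation was identified by Weinstein~\cite{wein83}. Tassi, Chandre and Morrison~\cite{tass09} obtained it from that of a cold ion fluid by a formal expansion, and later by Dirac's theory of constraints~\cite{chan10}. Recently Butori, Flandoli and Tahraoui~\cite{buto26} proved that solutions of the same ion fluid converge weakly to CHM solutions, on a time interval limited by the size of the data.

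In all these derivations the electrons have no dynamics, because the Boltzmann law and quasi-neutrality are built into the parent model. On physical grounds, however, the Boltzmann law fails for potentials that are constant on magnetic surfaces~\cite{dorl93,hamm93}, and correcting it gives the modified CHM equation. The Hamiltonian structure of that equation was derived in Ref.~\cite{chan14}, again with the electron response prescribed. The corrected response is supported by formal mass-ratio expansions (see, e.g., Ref.~\cite{abel13}). Mathematical derivations of Boltzmann-type laws have been given, in other scalings, for collisional electrons~\cite{bard18,herd19,flyn24} and for fluid electrons~\cite{gren20}.

In this paper the parent model is the two-species Vlasov-Poisson system in a uniform magnetic field, and the electron response is part of what is derived. The fields depend on $\xx=(x,y)\in(\mathbb{R}/2\pi\mathbb{Z})^2$, and spatial integrals are normalized so that $\int 1=1$. The field lines project onto lines parallel to a unit vector $\av$ of this plane. We assume that, for some $c>0$ and $\tau\ge0$,
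\begin{equation}\label{dio}
|\av\cdot{\bf k}|\ge c|{\bf k}|^{-\tau}\quad\mbox{for all }{\bf k}\in\mathbb{Z}^2\mbox{ with }\av\cdot{\bf k}\ne0 .
\end{equation}
This holds for every rational slope and almost every irrational one. Let $P$ be the average along field lines, i.e., the projection onto the Fourier modes with $\av\cdot{\bf k}=0$. The reduced model is
\begin{gather}
\partial_t q+[\Phi,q]=0,\qquad \partial_tN=0,\label{chm}\\
q=n-\alpha\Delta\Phi,\qquad n=N+(1-P)(\Phi-\lambda),\label{inv}
\end{gather}
where $[A,B]=\partial_xA\,\partial_yB-\partial_yA\,\partial_xB$. Here $\Phi$ is the potential, $n$ is the perturbation of the electron density, $N=PN$ is its field-line average, and the smooth function $\lambda(\xx)$ describes the equilibrium. All these fields have zero mean, so Eq.~(\ref{inv}) determines $\Phi$ from $(q,N)$. The constant is $\alpha=1+\delta^2$, where $\delta$ is the ratio of the Debye length to the sound Larmor radius. The Hamiltonian and the Poisson bracket are
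\begin{equation}\label{red}
H(q,N)=\frac12\int\left(\alpha|\np\Phi|^2+(n+\lambda)^2\right),\qquad
\{F,G\}_0=-\int q\,[F_q,G_q].
\end{equation}
They generate Eq.~(\ref{chm}) because $H_q=\Phi$.

For an irrational slope, $P$ is the spatial mean, so $N=0$ and
$$
\partial_t(\Phi-\alpha\Delta\Phi)=[\Phi,\alpha\Delta\Phi+\lambda].
$$
This is the CHM equation, written for $\alpha=1$ as in Ref.~\cite{tass09}. For $\av=(0,1)$ and $\lambda=0$, $P$ is the average over $y$, and we have the modified CHM equation with an arbitrary periodic density profile $N(x)$. To our knowledge, neither equation has previously been justified as a limit of a system with kinetic electrons.

Several ingredients of the derivation are known. We use the canonical character of guiding-center coordinates~\cite{litt79}, and the idea that balanced states minimize the energy at given potential vorticity~\cite{vall92}. The error estimate combines Brenier's modulated energy~\cite{bren00}, applied to cold ions with Boltzmann electrons by Han-Kwan~\cite{hank11,hank13}, with the relative entropy used in energy-Casimir stability arguments~\cite{holm85,bard18}. Splitting the electron distribution into a Boltzmann part and a function of the guiding center is standard in gyrokinetics~\cite{frie82}. The main new step is a reference distribution that accounts for resonant, trapped and fast electrons, so that the estimate closes without collisions. The parent system is described in Sec.~\ref{sec:vp}. The bracket, the Hamiltonian and the dynamics of the reduced model are derived from it in Sec.~\ref{sec:chm}.

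\section{Vlasov-Poisson equations as a Hamiltonian system}
\label{sec:vp}

Consider singly charged ions of mass $M$ and electrons of mass $m^2M$ in the field $B\zz$. Let $T_e$ be the electron temperature, $c_s=(T_e/M)^{1/2}$, $\omega_c=eB/M$, and let $\eps$ be the small amplitude of the fluctuations. The units of length, time and potential are $c_s/\omega_c$, $1/(\eps\omega_c)$ and $T_e/e$. The ion velocity $\vv\in\mathbb{R}^3$ is measured in units of $c_s$, and the electron velocity $\ww\in\mathbb{R}^3$ in units of $v_e=c_s/m$.

The geometry is a shearless slab. All fields depend on the physical position $(X_1,X_2,X_3)$ through $\xx=(X_1,X_2)+\theta X_3\av$, where $\theta$ is small. The three-dimensional gradient is therefore
$$
\nabla=(\partial_x,\partial_y,\theta\partial_a),\qquad \partial_a=\av\cdot\np,\qquad\np=(\partial_x,\partial_y,0),
$$
and $\nabla^2=\Delta+\theta^2\partial_a^2$. The equations of motion are
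\begin{align}
&\eps\partial_tf_i+\vv\cdot\nabla f_i+(-\nabla\phi+\vv\times\zz)\cdot\nabla_vf_i=0,\label{vi}\\
&\eps\partial_tf_e+\frac1m\ww\cdot\nabla f_e+\left(\frac1m\nabla(\phi-\eps\lambda)-\frac1{m^2}\ww\times\zz\right)\cdot\nabla_wf_e=0,\label{ve}\\
&-\delta^2\nabla^2\phi=n_i-n_e,\qquad n_i=\int d^3v\,f_i,\qquad n_e=\int d^3w\,f_e,\label{poi}
\end{align}
with $\int\phi=0$. An integral without a written measure extends over all the position and velocity variables of its integrand. The static potential $\eps\lambda$, which may be zero, corresponds to the term $-n\ln n_0$ in the Hamiltonian of Ref.~\cite{tass09}, with $n_0=e^{-\eps\lambda}$.

Let $f_M=(2\pi)^{-3/2}e^{-|\ww|^2/2}$, and denote the relative entropy by
$$
S(f|f')=\int\left(f\ln\frac f{f'}-f+f'\right)\ge0 .
$$
As Hamiltonian we take the free energy
\begin{equation}\label{ham}
\EE=\frac12\int|\vv|^2f_i+S(f_e|n_0f_M)+\frac{\delta^2}2\int|\nabla\phi|^2,
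\end{equation}
which differs from the total energy by a Casimir invariant. Equations~(\ref{vi})--(\ref{poi}) then read $\eps\,dF/dt=\{F,\EE\}$, with the bracket~\cite{morr80,mars82}
\begin{align}
\{F,G\}&=\int f_i\{F_{f_i},G_{f_i}\}_i+\int f_e\{F_{f_e},G_{f_e}\}_e,\label{br}\\
\{A,B\}_i&=\nabla A\cdot\nabla_vB-\nabla_vA\cdot\nabla B+\zz\cdot\nabla_vA\times\nabla_vB,\nonumber\\
\{A,B\}_e&=m^{-1}(\nabla A\cdot\nabla_wB-\nabla_wA\cdot\nabla B)-m^{-2}\,\zz\cdot\nabla_wA\times\nabla_wB.\nonumber
\end{align}

We call a state regular if $f_i$ and $f_e$ are nonnegative $C^1$ functions of unit mass which, with their first derivatives, have Gaussian decay in velocity. A solution is regular if these bounds hold locally uniformly in time.

For fixed parameters, regular data give global regular solutions by the usual argument in two space dimensions~\cite{ukai78,rein07}. Indeed, let $J(t)$ be the largest change of speed of a particle up to time $t$. The densities are $O((1+J)^3)$ pointwise, and they are bounded in $L^{5/3}$ by energy conservation. Hence
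$$
\|\nabla\phi\|_\infty\le C\|n_i-n_e\|_{5/3}^{5/6}\|n_i-n_e\|_\infty^{1/6}\le C(1+J)^{1/2}.
$$
Since the magnetic force does no work, $J$ remains finite.

We shall use two elementary inequalities, valid for numbers $f\ge0$, $f'>0$ and $A\in\mathbb{R}$:
\begin{align}
(f-f')A&\le\left(f\ln\frac f{f'}-f+f'\right)+f'(e^A-1-A),\label{fen}\\
(\sqrt f-\sqrt{f'})^2&\le f\ln\frac f{f'}-f+f'.\label{hel}
\end{align}
The first follows by optimizing over $f$, and the second from $\ln z\le z-1$ with $z=\sqrt{f'/f}$.

\section{Charney-Hasegawa-Mima equation}
\label{sec:chm}

For smooth $(q,N)$, with $\Phi$ and $n$ given by Eq.~(\ref{inv}), we set
\begin{equation}\label{not}
\UU=\zz\times\nabla\Phi,\qquad\Psi=\Phi-\lambda,\qquad g=N-P\Psi,\qquad\rho=\Phi+g .
\end{equation}
Thus $Pg=g$, $\partial_ag=0$ and $n=\Psi+g=\rho-\lambda$.

\subsection{Poisson bracket and Hamiltonian}

The guiding center of an ion is $\ZZ=\xx+\vv\times\zz$. The density $Q$ of guiding centers is defined by $\int QA=\int f_iA(\ZZ)$ for all functions $A$ on the torus. We introduce the reduced variables through the map
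\begin{equation}\label{map}
\Pi(f_i,f_e)=\left(\frac{Q-1}\eps,\ \frac{Pn_e-1}\eps\right).
\end{equation}

\begin{theorem}\label{th1}
(a) For all values of the parameters and all functionals $F,G$ of $(q,N)$ with smooth functional derivatives,
$$
\{F\circ\Pi,G\circ\Pi\}=\eps^{-1}\{F,G\}_0\circ\Pi .
$$
(b) Let $q$ and $N=PN$ be smooth with zero mean, and let $0<\theta\le\eps\le\delta^2\le1$. As $\eps\to0$, the infimum of $\EE$ over the regular states with $\Pi(f_i,f_e)=(q,N)$ is $\eps^2H(q,N)+O(\eps^3)$.
\end{theorem}

\noindent{\it Proof.} (a) For a function of the guiding center, $\nabla_vA(\ZZ)=(\zz\times\nabla A)(\ZZ)$. The three terms of $\{A(\ZZ),B(\ZZ)\}_i$ are then $-[A,B]$, $-[A,B]$ and $[A,B]$, evaluated at $\ZZ$. By the chain rule, $(F\circ\Pi)_{f_i}=\eps^{-1}F_q(\ZZ)$. The derivative $(F\circ\Pi)_{f_e}$ does not depend on $\ww$, so the electron part of Eq.~(\ref{br}) vanishes. What remains is $-\eps^{-2}\int(1+\eps q)[F_q,G_q]$, and $\int[F_q,G_q]=0$.

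(b) We first bound each term of $\EE$ from below. Taylor's formula at $\ZZ$ gives $\Phi(\ZZ)-\Phi(\xx)\le\vv\cdot\UU(\ZZ)+C|\vv|^2$. Completing the square, we get for small $\eps$
$$
\eps\left(\Phi(\ZZ)-\Phi(\xx)\right)\le\frac{|\vv|^2}2+\frac{\eps^2}2(1+C'\eps)|\UU(\ZZ)|^2 .
$$
We integrate this against $f_i$ and use $Q=1+\eps q$. For the field term we expand $|\nabla\phi-\eps\nabla\Phi|^2\ge0$ and use Eq.~(\ref{poi}). For the entropy we use Eq.~(\ref{fen}) with $A=\eps\rho$. The results are
\begin{align*}
\frac12\int|\vv|^2f_i&\ge\eps\int(Q-n_i)\Phi-\frac{\eps^2}2\int|\np\Phi|^2-C\eps^3,\\
\frac{\delta^2}2\int|\nabla\phi|^2&\ge\eps\int(n_i-n_e)\Phi-\frac{\eps^2\delta^2}2\int|\np\Phi|^2-C\eps^3,\\
S(f_e|n_0f_M)&\ge\eps\int n_e(\Phi+g)-\frac{\eps^2}2\int(n^2-\lambda^2)-C\eps^3 .
\end{align*}
The first terms on the right add up to $\eps\int(Q\Phi+n_eg)$. Since $g=Pg$, this quantity is fixed by the constraints, and it equals
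$$
\eps^2\int(q\Phi+ng)=\eps^2\int\left(\alpha|\np\Phi|^2+n(n+\lambda)\right).
$$
Hence $\EE\ge\eps^2H-C\eps^3$.

For the upper bound, let $\beta$ be a smooth probability density supported in $|\vv|\le\eps^2$, and take
$$
f_i=(1+\eps q(\ZZ))\,\beta(\vv-\eps\UU(\ZZ)),\qquad f_e=(1+\eps n)f_M .
$$
The map $(\xx,\vv)\mapsto(\ZZ,\vv)$ preserves volume, so the constraints hold exactly. Up to $O(\eps^3)$, the first two terms of $\EE$ are $\frac12\eps^2\int|\np\Phi|^2$ and $\frac12\eps^2\int(n+\lambda)^2$.

The density $n_i$ is the image of $1+\eps q$ under $\ZZ\mapsto\ZZ-\eps\np\Phi(\ZZ)$, averaged over translations of size at most $\eps^2$. Thus $n_i=1+\eps(q+\Delta\Phi)+O(\eps^2)$, and $n_i-n_e=-\eps\delta^2\Delta\Phi+O(\eps^2)$. It follows that $\nabla\phi=\eps\nabla\Phi+O(\eps^2/\delta^2)$ in $L^2$. The field energy is therefore $\frac12\eps^2\delta^2\int|\np\Phi|^2+O(\eps^3)$. \hfill$\square$

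\medskip
No term of the bracket has been discarded, so $\{\cdot,\cdot\}_0$ inherits the Jacobi identity. Its Casimir invariants include $\int\mathcal{F}(q)$ for any function $\mathcal{F}$, and all functionals of $N$. Replacing $\EE$ by $\eps^2H$ in $\eps\,dF/dt=\{F,\EE\}$ gives Eq.~(\ref{chm}). We now show that this replacement describes the true motion.

\subsection{Ordering and error estimate}

We assume
\begin{equation}\label{ord}
0<\eps\le\tfrac12,\qquad\eps\le m,\qquad\eps m\le\theta\le\eps,\qquad0<\delta\le1,
\end{equation}
and define
\begin{equation}\label{par}
\kappa=\frac\theta m\le1,\qquad\eta=\frac\eps\kappa\le1,\qquad r=\frac\theta\eps+\eta^{1/2}+\eps^{1/4}.
\end{equation}
For a wave of unit wavenumber and frequency $\omega=\eps\omega_c$, we have $\theta/\eps\sim k_\parallel c_s/\omega$ and $\eta\sim\omega/(k_\parallel v_e)$. Smallness of $r$ thus expresses the drift-wave window $c_s\ll\omega/k_\parallel\ll v_e$. Note also that $m=\eta\theta/\eps\le\min(1,r)$.

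Fix smooth initial data $(q_0,N)$ for Eq.~(\ref{chm}). The flow conserves $\|q\|_\infty$, and $\Phi-(-\alpha\Delta)^{-1}q=(\alpha\Delta)^{-1}n$ is bounded in $H^4$ by $C(1+\|q\|_2)$. The logarithmic bound $\|\np\UU\|_\infty\le C\ln(e+\|q\|_{H^3})$ therefore holds as for the two-dimensional Euler equation. By the same argument as for that equation~\cite{majd02}, the solution is smooth for all time, with bounds uniform in $\alpha\in[1,2]$.

We measure the distance $d(t)$ between a kinetic solution and this reduced solution by
\begin{equation}\label{dist}
\eps^2d^2=\frac12\int|\vv-\eps\UU|^2f_i+S(f_e|e^{\eps n}f_M)+\frac{\delta^2}2\int|\nabla(\phi-\eps\Phi)|^2 .
\end{equation}
The fluctuations have free energy of order $\eps^2$, so $d$ is a relative error.

\begin{theorem}\label{th2}
Let $\av$ satisfy Eq.~(\ref{dio}), and let $T,K_0>0$. There is a constant $C$, depending only on $\av,\lambda,q_0,N,T$ and $K_0$, with the following property. For all parameters obeying Eq.~(\ref{ord}), every regular solution of Eqs.~(\ref{vi})--(\ref{poi}) with $f_e(0)\le K_0$ satisfies
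\begin{equation}\label{main}
\sup_{0\le t\le T}d(t)\le\exp\left(\frac{C|\ln\eps|^{1/4}}\delta\right)\left(d(0)+\frac\theta\eps+\sqrt{\frac{\eps m}\theta}+\eps^{1/4}\right).
\end{equation}
\end{theorem}

Before giving the proof we draw some consequences. For small $\eps$, the initial data
$$
f_e=(1+\eps n)f_M,\qquad f_i=(1+\eps n-\eps\delta^2\nabla^2\Phi)\,\beta(\vv-\eps\UU(\xx))
$$
have $\phi=\eps\Phi$ and $d(0)=O(\eps)$. So every smooth reduced solution can be approximated. If $m=\eps^{\gamma_1}$ and $\theta=\eps^{1+\gamma_2}$ with $0<\gamma_2<\gamma_1\le1$, then $r$ is bounded by a positive power of $\eps$. The exponential factor is $\eps^{-o(1)}$ when $\delta$ is fixed, and also when $\delta\to0$ with $\delta\gg|\ln\eps|^{-3/4}$. For instance, $m=\eps$ and $\theta=\eps^{5/4}$ give $d\le\eps^{1/4-o(1)}$ on $[0,T]$. When $\delta\to0$ the limit is the quasi-neutral model $\alpha=1$, since the $L^2$ estimate for the difference of two solutions of Eq.~(\ref{chm}) shows that $q$ is Lipschitz in $\alpha$.

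By Poincar\'e's inequality and Eq.~(\ref{hel}),
\begin{equation}\label{cons}
\|\phi/\eps-\Phi\|_{H^1}\le Cd/\delta,\qquad\left\|\frac{n_e-1}\eps-N-(1-P)(\Phi-\lambda)\right\|_{L^1}\le C(d+\eps).
\end{equation}
The second bound is the adiabatic electron law, including its correction on magnetic surfaces.

The variables~(\ref{map}) converge as well. For the second one this follows from Eq.~(\ref{cons}). For the first, suppose $d\le1$. Equations~(\ref{poi}), (\ref{dist}) and (\ref{cons}) give $n_i=1+\eps(n-\delta^2\Delta\Phi)+O(\eps d+\eps^2)$ when tested against $C^1$ functions. Expanding $A(\ZZ)$ about $\xx$, we then find for $\|A\|_{C^2}\le1$
$$
\int QA=\int n_i(A+\eps\np\Phi\cdot\np A)+O(\eps d+\eps^2)=\int(1+\eps q)A+O(\eps d+\eps^2).
$$

Finally, the two limits really differ. Take $\lambda=N=0$ and $\Phi(0)=\cos y+\cos(x+y)$. For $\av=(0,1)$, and also for any irrational slope, $n(0)=\Phi(0)$ and $\partial_tq(0)=\alpha\sin y\sin(x+y)$. The $y$-average of $\partial_t\Phi(0)$ is $\frac12\cos x$ in the first case and $\frac{\alpha}{2(1+\alpha)}\cos x$ in the second. Hence the unmodified CHM equation is not the limit of the kinetic dynamics when the field lines lie in the surfaces $x={\rm const}$.

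In the rest of this section we prove Theorem~\ref{th2}. The constants $C$, and those implied by $O(\cdot)$, have the dependence stated there.

\subsection{Reference state}

For the ions we add the polarization drift to $\UU$:
$$
\uu=\UU+\eps\uu_1,\qquad\uu_1=-(\partial_t+\UU\cdot\nabla)\np\Phi .
$$
We have $\UU\times\zz=\np\Phi$ and $\uu_1\times\zz=(\partial_t+\UU\cdot\nabla)\UU$. The residual in the ion equation of motion is therefore
\begin{equation}\label{Ru}
{\bf R}_u\equiv\eps^2(\partial_t+\uu\cdot\nabla)\uu+\eps\nabla\Phi-\eps\uu\times\zz=\eps\theta\,\partial_a\Phi\,\zz+O(\eps^3)=O(\eps^2r).
\end{equation}
Moreover, since $\partial_j\UU\cdot\nabla\partial_j\Phi=[\partial_j\Phi,\partial_j\Phi]=0$ for $j=x,y$,
\begin{equation}\label{div}
\nabla\cdot\uu=-\eps(\partial_t+\UU\cdot\nabla)\Delta\Phi .
\end{equation}

For the electrons, let
$$
D=\eps\partial_t+\frac1m\ww\cdot\nabla+\left(\frac\eps m\nabla\Psi-\frac1{m^2}\ww\times\zz\right)\cdot\nabla_w
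$$
be the Vlasov operator of Eq.~(\ref{ve}) with $\phi$ replaced by $\eps\Phi$. With the electron guiding center $\YY=\xx+m\zz\times\ww$, we have the exact relations
\begin{equation}\label{orb}
D\YY=\kappa w_z\av+\eps\zz\times\nabla\Psi,\qquad Dw_z=\eps\kappa\,\partial_a\Psi,\qquad D\frac{|\ww|^2}2=\frac\eps m\ww\cdot\nabla\Psi .
\end{equation}
Fields are evaluated at $\xx$ unless the argument $\YY$ is shown.

The parallel electron current has to supply the density change
$$
\sigma=\partial_tn+[\Psi,n]=\partial_tn+[\Psi,g].
$$
Its field-line average is $P\sigma=\partial_tN+[P\Psi,g]$. The last bracket vanishes because both gradients are orthogonal to $\av$. Thus $\partial_tN=0$ is precisely the solvability condition of
\begin{equation}\label{coh}
\partial_a\Gamma=\sigma,\qquad P\Gamma=0,
\end{equation}
and by Eq.~(\ref{dio}) the solution $\Gamma$ is smooth. A formal expansion would now add $-\eta\Gamma/w_z$ to the electron response. We regularize the singularity at $w_z=0$ by setting
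$$
h=-\eta\,\zeta(w_z)\,\Gamma(\YY),\qquad\zeta(s)=\frac s{s^2+\ell^2},\qquad\ell=\eta+\sqrt\eps .
$$
The width $\ell\le r^2$ covers both the resonant electrons, $|w_z|\lesssim\eta$, and the trapped ones, $|w_z|\lesssim\sqrt\eps$. With $p_0=\ell(w_z^2+\ell^2)^{-1/2}\le1$, we have
\begin{equation}\label{zeta}
\eta|\zeta|\le p_0,\qquad\eps|\zeta'|\le p_0^2,\qquad1-w_z\zeta=p_0^2,\qquad\int dw_z\,p_0^2=\pi\ell .
\end{equation}

Fast electrons need separate treatment. The free energy controls the electric field in $L^2$, but it does not control the electron density in $L^2$, so their product cannot be estimated directly. To avoid this product we give the fast electrons of the reference state the velocity of the ions.

Let $\chi$ be a smooth even function, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $L^2=32|\ln\eps|$, $\chi_1=\chi(w_z/L)$ and $\chi_2=\chi(|\ww|/L)$. The reference distribution is
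\begin{gather}
f_r=e^{\eps\Theta}f_M,\qquad\Theta=-\lambda+m\ww\cdot\uu+\chi_1\left(\rho(\YY)+h\right)+\chi_2\Xi,\label{ref}\\
\Xi=\Phi-\Phi(\YY)-m\ww\cdot\uu .\nonumber
\end{gather}
For $|\ww|\le L$ this reduces to
\begin{equation}\label{core}
\Theta=\Psi+g(\YY)+h .
\end{equation}
We have $h=O(1)$, $\Xi=O(m|\ww|)$ and $\nabla_w\Xi=O(m)$. Hence $\Theta=O(1+|\ww|)$, and the same bound holds for its first derivatives in $(t,\xx)$. In particular $f_r\le Ce^{-3|\ww|^2/8}$. We define
$$
R=D\ln f_r,\qquad\VV=\frac1m\nabla_w\Theta-\uu,\qquad\|A\|_*^2=\sup_{t,\xx}\int d^3w\,A^2e^{-|\ww|^2/4}.
$$

\begin{lemma}\label{lem1}
The following bounds hold on $[0,T]$.

(i) $\|\Theta-n\|_*+\|\partial(\Theta-n)\|_*\le Cr$ for $\partial=\partial_t,\partial_x,\partial_y$.

(ii) $|R|\le C\eps(1+|\ww|^2)$ and $\|R\|_*\le C\eps^2r$.

(iii) $|\VV_\perp|+\theta|V_z|\le C$, and $\VV=0$ for $|w_z|\ge2L$.
\end{lemma}

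\noindent{\it Proof.} Put $p=p_0+m|\ww|$. By Eq.~(\ref{zeta}), $\|p\|_*^2\le C(\ell+m^2)\le Cr^2$. By the choice of $L$,
\begin{equation}\label{tail}
\left\|(1+|\ww|^2){\bf 1}_{|\ww|>L}\right\|_*\le Ce^{-L^2/16}=C\eps^2 .
\end{equation}

(i) For $|\ww|\le L$, the function $\Theta-n=g(\YY)-g+h$ and its first derivatives in $(t,\xx)$ are $O(p)$. Equation~(\ref{tail}) covers the remaining velocities.

(ii) By Eq.~(\ref{orb}), $R/\eps=D\Theta-m^{-1}\ww\cdot\nabla\Psi$. Using Eqs.~(\ref{orb})--(\ref{zeta}), together with $\partial_ag=0$ and $\eta\kappa=\eps$, we find
\begin{align*}
D\Psi-m^{-1}\ww\cdot\nabla\Psi&=\eps\partial_t\Psi,\\
D\,g(\YY)&=\eps\left(\partial_tg+[\Psi,g]\right)+O(\eps m|\ww|),\\
Dh&=-\eps w_z\zeta\,\sigma(\YY)+O(\eps\eta|\zeta|)+O(\eps^2|\zeta'|)=-\eps\sigma+O(\eps p).
\end{align*}
The leading terms add up to zero by the definition of $\sigma$. Equation~(\ref{core}) then gives $R=O(\eps^2p)$ for $|\ww|\le L$.

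For general $\ww$ we use $(\ww\times\zz)\cdot\uu=-\ww\cdot\np\Phi+\eps\ww\cdot(\zz\times\uu_1)$, which gives
\begin{align}
D(m\ww\cdot\uu)-\frac1m\ww\cdot\nabla\Phi={}&-\kappa w_z\partial_a\Phi-\frac\eps m\ww\cdot(\zz\times\uu_1)+\ww\cdot(\ww\cdot\nabla)\uu\nonumber\\
&+\eps m\,\ww\cdot\partial_t\uu+\eps\uu\cdot\nabla\Psi=O(1+|\ww|^2).\label{fast}
\end{align}
Here we used $\kappa\le1$ and $\eps\le m$. The left side is the contribution to $R/\eps$ of $f_M$ and of the first two terms of $\Theta$.

For the other terms, Eq.~(\ref{orb}) shows that $D\rho(\YY)$ and $D\Phi(\YY)$ are $O(1+|\ww|)$, and that $D\chi_1$ and $D\chi_2$ are $O(1)$. The first expression for $Dh$ above gives $Dh=O(\eps)$. Equation~(\ref{fast}) gives $D\Xi=O(1+|\ww|^2)$. This proves the pointwise bound. Combining the two regions by Eq.~(\ref{tail}), we get $\|R\|_*\le C(\eps^2r+\eps^3)\le C\eps^2r$.

(iii) We have $m\VV=\nabla_w\left(\chi_1(\rho(\YY)+h)+\chi_2\Xi\right)$, which vanishes for $|w_z|\ge2L$. The gradient of $\chi_2\Xi$ is $O(m)$, because $|\nabla_w\chi_2|\le C/L$ and $\Xi=O(mL)$ on the support of $\chi_2$. The term $\chi_1(\rho(\YY)+h)$ depends on $\ww_\perp$ only through $\YY$, so its perpendicular gradient is also $O(m)$. Its contribution to $\theta V_z$ is $O(\kappa+\kappa\eta|\zeta'|)=O(\kappa+\eps|\zeta'|)=O(1)$. \hfill$\square$

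\medskip
We define the reference densities and the reference electron flux by
$$
\nu_e=\int d^3w\,f_r,\qquad\nu_i=\nu_e-\eps\delta^2\nabla^2\Phi,\qquad{\bf J}=\frac1m\int d^3w\,\ww f_r .
$$
Integrating $Df_r=Rf_r$ over $\ww$ and using Lemma~\ref{lem1}(ii) gives
\begin{equation}\label{Re}
R_e\equiv\eps\partial_t\nu_e+\nabla\cdot{\bf J}=\int d^3w\,Rf_r=O(\eps^2r).
\end{equation}
Next, $\nu_e-1-\eps n=\eps\int d^3w\,(\Theta-n)f_M+O(\eps^2)$, and this relation may be differentiated once in $(t,\xx)$. By Lemma~\ref{lem1}(i), $\nu_i=1+\eps(n-\delta^2\Delta\Phi)+O(\eps r)$ in $C^1$. With Eq.~(\ref{div}) we obtain
\begin{equation}\label{Ri}
R_i\equiv\eps\partial_t\nu_i+\eps\nabla\cdot(\nu_i\uu)=\eps^2(\partial_t+\UU\cdot\nabla)(n-\alpha\Delta\Phi)+O(\eps^2r)=O(\eps^2r).
\end{equation}
The last step is the evolution equation for $q$.

\subsection{Modulated free energy}

Put $\psi=\phi-\eps\Phi$ and $\cv=\vv-\eps\uu$, and let $\MM=K+S+W$, where
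$$
K=\frac12\int|\cv|^2f_i,\qquad S=S(f_e|f_r),\qquad W=\frac{\delta^2}2\int|\nabla\psi|^2 .
$$
We first check that $\MM$ is comparable to the distance~(\ref{dist}):
\begin{equation}\label{equiv}
\MM\le2\eps^2d^2+C\eps^2r^2,\qquad\eps^2d^2\le2\MM+C\eps^2r^2 .
\end{equation}
For the ion terms this follows from $\uu-\UU=O(\eps)$. For the entropies, let $f_*=e^{\eps n}f_M$ and $A=\ln(f_*/f_r)=\eps(n-\Theta)$. By Eq.~(\ref{fen}),
$$
S(f_e|f_r)=S(f_e|f_*)+\int(f_e-f_*)A+S(f_*|f_r)\le2S(f_e|f_*)+\int f_*(e^A+e^{-A}-2).
$$
The last integral is at most $C\|A\|_*^2\le C\eps^2r^2$. Exchanging $f_*$ and $f_r$ gives the reverse bound.

The next lemma supplies the $L^2$ bound that we need on the support of $\VV$.

\begin{lemma}\label{lem2}
The function $I(\xx)=\int_{|w_z|\le2L}d^3w\,|f_e-f_r|$ satisfies $\int I^2\le CLS$.
\end{lemma}

\noindent{\it Proof.} Let $s(\xx)=\int d^3w\,(f_e\ln(f_e/f_r)-f_e+f_r)$, so that $S=\int s$. Equation~(\ref{fen}) with $A=(1+|\ww|^2)/8$ gives
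$$
\int d^3w\,(1+|\ww|^2)f_e\le C(1+s).
$$
Where $s\le1$, Eq.~(\ref{hel}) and the Cauchy-Schwarz inequality give $I^2\le2s(n_e+\nu_e)\le Cs$. Where $s>1$, we use the bound $f_e\le K_0$, which is preserved along characteristics. Splitting the integral at $|\ww_\perp|=b$ gives
$$
I\le\nu_e+4\pi K_0Lb^2+Cs/b^2 .
$$
The choice $b^4=s/L$ yields $I\le C\sqrt{Ls}$. \hfill$\square$

\medskip
We now differentiate the three parts of $\MM$. Let ${\bf j}_i=\int d^3v\,\vv f_i$ and ${\bf j}_e=m^{-1}\int d^3w\,\ww f_e$. Along an ion trajectory,
$$
\eps\frac{d\cv}{dt}=-\nabla\psi+\cv\times\zz-\eps(\cv\cdot\nabla)\uu-{\bf R}_u ,
$$
and therefore
\begin{equation}\label{dK}
\eps\frac{dK}{dt}=-\int\nabla\psi\cdot({\bf j}_i-\eps n_i\uu)-\eps\int f_i\,\cv\cdot(\cv\cdot\nabla)\uu-\int f_i\,\cv\cdot{\bf R}_u .
\end{equation}

The true electron Vlasov operator is $D+m^{-1}\nabla\psi\cdot\nabla_w$, and it conserves $\int(f_e\ln f_e-f_e)$. We also have $\eps\,\frac d{dt}\int f_r=\int Rf_r$ and $\int d^3w\,f_r\nabla_w\ln f_r=0$. Since $\nabla_w\ln f_r=-\ww+\eps m(\uu+\VV)$, it follows that
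\begin{equation}\label{dS}
\eps\frac{dS}{dt}=-\int(f_e-f_r)R+\int\nabla\psi\cdot({\bf j}_e-{\bf J})-\eps\int(f_e-f_r)\nabla\psi\cdot(\uu+\VV).
\end{equation}

By the definition of $\nu_i$,
\begin{equation}\label{psi}
-\delta^2\nabla^2\psi=(n_i-\nu_i)-(n_e-\nu_e).
\end{equation}
The continuity equations of the two species, with Eqs.~(\ref{Re}) and (\ref{Ri}), then give
\begin{equation}\label{dW}
\eps\frac{dW}{dt}=\int\nabla\psi\cdot({\bf j}_i-\eps\nu_i\uu)-\int\nabla\psi\cdot({\bf j}_e-{\bf J})+\int\psi(R_e-R_i).
\end{equation}

The fluxes cancel in the sum of Eqs.~(\ref{dK}), (\ref{dS}) and (\ref{dW}). The terms containing $\uu\cdot\nabla\psi$ combine through Eq.~(\ref{psi}). We arrive at the exact identity
\begin{align}
\frac{d\MM}{dt}={}&-\int f_i\,\cv\cdot(\cv\cdot\nabla)\uu-\delta^2\int(\nabla^2\psi)\,\uu\cdot\nabla\psi-\int(f_e-f_r)\nabla\psi\cdot\VV\nonumber\\
&-\frac1\eps\int f_i\,\cv\cdot{\bf R}_u-\frac1\eps\int(f_e-f_r)R+\frac1\eps\int\psi(R_e-R_i).\label{dM}
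\end{align}

We bound the six terms in turn. The first is at most $CK$. After integration by parts, the second is
$$
\delta^2\int\left(\nabla\psi\cdot(\nabla\psi\cdot\nabla)\uu-\tfrac12|\nabla\psi|^2\,\nabla\cdot\uu\right)\le CW .
$$
In the third, $\nabla\psi\cdot\VV=\np\psi\cdot\VV_\perp+\theta V_z\partial_a\psi$. By Lemmas~\ref{lem1}(iii) and \ref{lem2}, this term is at most
$$
C\int I\,|\np\psi|\le C\sqrt{LS}\,\|\nabla\psi\|_2\le C\delta^{-1}\sqrt L\,\MM .
$$
By Eq.~(\ref{Ru}), the fourth is at most $K+C\eps^2r^2$.

For the fifth, Lemma~\ref{lem1}(ii) provides a constant $\gamma>0$ such that $A=-\gamma R/\eps$ obeys $|A|\le(1+|\ww|^2)/8$. Then $f_r(e^A-1-A)\le CA^2e^{-|\ww|^2/4}$. Equation~(\ref{fen}) bounds the term by
$$
\gamma^{-1}\left(S+C\|A\|_*^2\right)\le C(S+\eps^2r^2).
$$
By Poincar\'e's inequality and Eqs.~(\ref{Re}) and (\ref{Ri}), the sixth is at most $C\eps r\|\nabla\psi\|_2\le W+C\eps^2r^2/\delta^2$.

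Altogether,
$$
\frac{d\MM}{dt}\le\frac{C\sqrt L}\delta\,\MM+\frac{C\eps^2r^2}{\delta^2}.
$$
We apply Gronwall's inequality and Eq.~(\ref{equiv}). Since $\sqrt L=(32|\ln\eps|)^{1/4}$, and since constants and powers of $1/\delta$ can be absorbed in the exponential, we obtain Eq.~(\ref{main}). This proves Theorem~\ref{th2}. \hfill$\square$

\section{Conclusion}

The CHM equation and its modified version have been obtained from a single Hamiltonian parent in which both species are kinetic. The reduced variables are the density of ion guiding centers and the field-line average of the electron density. In these variables the Vlasov bracket closes exactly on the CHM bracket, and the minimum of the free energy gives the CHM Hamiltonian to leading order. The electron responses postulated in Refs.~\cite{tass09,chan14} follow, to first order in the amplitude, for irrational and rational slopes respectively.

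The constant in the error bound does not depend on derivatives of the distribution functions or on any pointwise bound for $f_i$. Only the ion moments of order at most two are used. The proof therefore also applies to cold fluid ions coupled to kinetic electrons, as long as the fluid solution is smooth.

The result has several limitations. The data must be prepared: the ions are cold on the scale of the drift velocity, and the electrons start near the adiabatic state. We prove that they remain adiabatic as the potential evolves, and no relaxation toward that state is claimed. The geometry is a periodic shearless slab, so a density profile can be linear only on part of the domain. We require $\eps\le m$, the Debye length may tend to zero only logarithmically, and we do not claim that the exponents in Eq.~(\ref{main}) are optimal. For the fluid parent with prescribed Boltzmann electrons, Ref.~\cite{buto26} covers unprepared data on the plane with $\delta=0$, a case that Theorem~\ref{th2} does not include. Magnetic shear and finite ion temperature are natural next cases for the method.

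\end{document}
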